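\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}

\newcommand{\call}{\mathcal{L}}
\newcommand{\calc}{\mathcal{C}}

\begin{document}
\title{Correlated Choice, One Menu Pair at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random joint choice rule satisfies marginality when neither agent's choice probabilities depend on the menu of the other. Chambers, Masatlioglu, and Turansick showed that these are exactly the rules generated by signed measures over pairs of choice functions, and that pairs of linear orders already suffice. We prove both characterizations by one short induction which uses no auxiliary result. We fit the data one pair of menus at a time, from the largest pair to the smallest, and marginality guarantees that no step undoes an earlier one. The argument extends to any number of agents, each with an arbitrary collection of menus. We also give a short proof of their sufficient condition for separable random utility.
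\end{abstract}

\maketitle

\section{Introduction}

Two people can make correlated choices without influencing each other. Diners at different restaurants may both order soup on cold days and salad on warm ones. If a common cause of this kind is the only link between them, then removing a dish from one restaurant's menu cannot change how often the other diner orders soup. This restriction on joint choice data is called \emph{marginality}.

\citet{CMT}, henceforth CMT, determine exactly what marginality means. It does not guarantee that the data come from a probability distribution over pairs of individual choice functions. It is instead equivalent to the existence of a \emph{signed} measure over such pairs (their Theorem 1), and the choice functions can all be taken to maximize linear orders (their Theorem 2). The difficulty lies in constructing the measure. CMT pass to Block-Marschak polynomials, translate marginality into a conservation law on a system of graphs, decompose signed flows with two algorithms, and assemble the pieces with a third.

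Our main contribution is a construction which works directly on the choice probabilities. We visit the pairs of menus in decreasing order of size. At each pair, we take the table of errors that remain there and add its entries as weights on orders which rank the two current menus at the bottom. This removes the errors at the current pair. At every pair visited earlier, some agent makes the same choice under all of her new orders, and marginality says that the added weights then cancel. Written out in full, the argument takes three paragraphs.

Our second contribution concerns the remaining theorem of CMT, which delivers a genuine probability distribution when one agent's distribution of preferences is identified. We obtain it by applying the classical single-agent theorem once to each agent.

After a discussion of earlier work, Section 2 sets up the model. Section 3 states the characterization and explains the construction, Section 4 turns to separable random utility, and Section 5 concludes. The proof of the main theorem is in Appendix~\ref{app:main}.

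\subsection{Related Literature}

Two special cases of the characterization have their own history. The first is that every single-agent random choice rule is a signed mixture of linear orders. This is due to \citet{Saito} and to \citet{DY}, who use an extension of the Ford-Fulkerson theorem; see \citet{YB} for a recent discussion. The second comes from physics, where marginality is called no-signaling and is known to characterize signed mixtures of unrestricted choice functions \citep{Barrett,AB,AS}. \citet{KPA} point out this connection, and \citet{KAPG} develop the Kronecker product structure of the model.

Closest to our argument is Saito's, in the form given by \citet[Lemmas 10 and 11]{CNS}. Combined with the product structure, it yields the shortest proof of the CMT characterization that we can assemble from the literature. That proof has three stages. An induction upward from the smallest menus identifies the linear functionals which are constant across linear orders. A duality argument converts this into the single-agent representation. Finally, a tensor product argument, or the no-signaling theorem, passes from one agent to two. We borrow the basic device of the first stage: orders which agree on a block of top alternatives cannot be told apart by a menu which meets that block. Our observation is that if the induction is run downward, on the joint data themselves, then marginality is exactly the identity which the inductive step needs. The second and third stages are then unnecessary, and the two special cases above become consequences of the proof.

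Our treatment of random utility builds on \citet{BM}, \citet{Falmagne}, and \citet{Fiorini}. The plan of conditioning on the identified agent's preference is taken from CMT. It also appears in \citet{Li} for agents with three alternatives, and \citet{KPA} argue one agent at a time in a related result on unique representations. CMT carry out the plan using the graphical description of uniqueness in \citet{Turansick}, while we use only the definition of uniqueness.

\section{The Model}

\subsection{The Data}

The setting is that of CMT. Agent 1 chooses from a finite nonempty set $X$ and agent 2 from a finite nonempty set $Y$. A \emph{menu} is a nonempty subset, and $\mathcal{X}$ and $\mathcal{Y}$ collect all menus of the two agents.

An \emph{array} $r$ specifies a real number $r(x,y|A,B)$ for each $x\in A\in\mathcal{X}$ and $y\in B\in\mathcal{Y}$. We call $r(\cdot,\cdot|A,B)$ its \emph{table} at $(A,B)$.

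\begin{definition}
A \emph{random joint choice rule} is an array $p$ each of whose tables is a probability distribution.
\end{definition}

\subsection{Further Primitives}

A choice function selects one element from each menu. Write $\calc(X)$ for the choice functions on $X$ and $\call(X)$ for the linear orders, and likewise for $Y$. The best element of $A$ under $\succ$ is $M(A,\succ)$. We identify $\succ$ with the choice function $M(\cdot,\succ)$, so that $\call(X)\subseteq\calc(X)$.

Any real weights $\pi$ on $\calc(X)\times\calc(Y)$ generate the array
\[
p_\pi(x,y|A,B)=\sum_{(c_1,c_2)}\pi(c_1,c_2)\,\mathbf{1}\{c_1(A)=x,\ c_2(B)=y\}.
\]
In particular, this defines $p_\nu$ for weights $\nu$ on $\call(X)\times\call(Y)$. Weights which sum to one, whatever their signs, are called a \emph{signed measure}.

\section{Marginality and Signed Measures}

A common cause with no further interaction is modeled by drawing the two choice functions before the menus are known.

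\begin{definition}
A random joint choice rule $p$ is \emph{stochastically separable} if $p=p_\pi$ for a probability distribution $\pi$ on $\calc(X)\times\calc(Y)$.
\end{definition}

We state marginality for arbitrary arrays. It is a system of homogeneous linear equations, so it is preserved under subtraction.

\begin{axiom}[Marginality]
For each $y\in B\in\mathcal{Y}$, the sum $\sum_{x\in A}r(x,y|A,B)$ does not depend on $A$. For each $x\in A\in\mathcal{X}$, the sum $\sum_{y\in B}r(x,y|A,B)$ does not depend on $B$.
\end{axiom}

The following statement combines Theorems 1 and 2 of CMT.

\begin{theorem}[CMT]\label{thm:main}
For a random joint choice rule $p$, these conditions are equivalent.
\begin{enumerate}
\item $p$ satisfies marginality.
\item $p=p_\pi$ for a signed measure $\pi$ over $\calc(X)\times\calc(Y)$.
\item $p=p_\nu$ for a signed measure $\nu$ over $\call(X)\times\call(Y)$.
\end{enumerate}
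They do not imply that $p$ is stochastically separable.
\end{theorem}

One step of the construction shows why (1) implies (3). Let $X=Y=\{1,2,3\}$ and $A=B=\{1,2\}$. Suppose that our weights already reproduce $p$ at $(X,B)$ and at $(A,Y)$. By marginality, the table of errors at $(A,B)$ then has zero row and column sums. It therefore has the form shown on the left, for some real $t$.
\[
\begin{array}{c|rr}
 & 1 & 2\\ \hline
1 & t & -t\\
2 & -t & t
\end{array}
\qquad\qquad
\begin{array}{c|cc}
 & 3\succ'1\succ'2 & 3\succ'2\succ'1\\ \hline
3\succ1\succ2 & t & -t\\
3\succ2\succ1 & -t & t
\end{array}
\]
Adding the same numbers to the four pairs of orders on the right repairs the table at $(A,B)$. An agent whose menu contains $3$ picks it under both of her orders. Hence the new weights cancel whenever either menu contains $3$.

The last claim of the theorem is settled by an example. Like the example of CMT, it contains the correlation pattern of \citet{PR}.

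\begin{example}\label{ex:pr}
Let $X=Y=\{1,2,3\}$ and toss a fair coin. On heads both agents take the largest element of their menus, and on tails both take the smallest. The one exception is the pair $(X,Y)$, where agent 2 reverses the roles of heads and tails. Each agent is equally likely to take her largest or her smallest element, whatever the other's menu, so marginality holds.

Suppose a probability distribution generates this rule, and let $(c_1,c_2)$ be in its support. Then every choice made by $(c_1,c_2)$ has positive probability under the rule. With $D=\{1,2\}$, the tables at $(X,D)$, $(D,D)$, and $(D,Y)$ give
\[
c_1(X)=3\iff c_2(D)=2\iff c_1(D)=2\iff c_2(Y)=3.
\]
But only $(3,1)$ and $(1,3)$ are ever chosen from $(X,Y)$, a contradiction.
\end{example}

The construction does not depend on there being two agents or on every menu being observed. Let each agent $i=1,\dots,n$ have a finite set $X_i$ and any nonempty collection $\mathcal{X}_i$ of menus in it. A rule now assigns a probability distribution $p(\cdot|A)$ on $\prod_iA_i$ to each profile $A\in\prod_i\mathcal{X}_i$. Marginality asks that, for every $i$, the sum $\sum_{x_i\in A_i}p(x_i,x_{-i}|A_i,A_{-i})$ not depend on $A_i$.

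\begin{proposition}\label{prop:many}
Such a rule satisfies marginality if and only if it is generated by a signed measure over $\prod_i\call(X_i)$.
\end{proposition}

The case $n=1$ is the theorem of \citet{Saito} and \citet{DY}. The case in which each agent's menus are pairwise disjoint is the no-signaling theorem, as in \citet[Theorem 2]{AS}.

\section{Separable Random Utility}

We now ask when the weights on pairs of orders can be made non-negative. Nothing in this section is used for Theorem~\ref{thm:main}.

\begin{definition}
A random joint choice rule $p$ is consistent with \emph{separable random utility maximization} if $p=p_\nu$ for a probability distribution $\nu$ on $\call(X)\times\call(Y)$.
\end{definition}

The \emph{Block-Marschak polynomials} of $p$ are the entries of the array $q$ which solves
\begin{equation}\label{eq:bm}
p(x,y|A,B)=\sum_{A'\supseteq A}\ \sum_{B'\supseteq B}q(x,y|A',B').
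\end{equation}
These equations determine $q$ uniquely, by recursion downward from $(X,Y)$.

\begin{axiom}[Non-negativity]
Every entry of $q$ is non-negative.
\end{axiom}

Under marginality, agent 1 has the \emph{marginal rule} $p_1(x,A)=\sum_{y\in B}p(x,y|A,B)$, and similarly for agent 2. Weights $\mu$ on one agent's linear orders \emph{generate} the function $(x,A)\mapsto\sum_{\succ}\mu(\succ)\mathbf{1}\{M(A,\succ)=x\}$. A \emph{random utility representation} of a marginal rule is a probability distribution which generates it. The next result is Theorem 3 of CMT.

\begin{theorem}[CMT]\label{thm:unique}
Let $p$ be a random joint choice rule satisfying marginality, one of whose marginal rules has exactly one random utility representation. Then non-negativity is necessary and sufficient for $p$ to be consistent with separable random utility maximization.
\end{theorem}

To see the idea, fix $(y,B)$. The single-agent theorem of \citet{Falmagne} turns $q(\cdot,y|\cdot,B)$ into non-negative weights on the orders of agent 1. Now fix one of those orders and let $(y,B)$ vary. We would like to read its weights as Block-Marschak polynomials for agent 2 and apply the theorem again. This requires the implied choice frequencies to have the same total on every menu, which is what uniqueness provides.

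\section{Conclusion}

The signed measure characterization of marginality reduces to one fact: once the larger menu pairs have been fitted, the remaining error at a pair can be removed without disturbing them. The construction only adds and subtracts choice probabilities. Hence, if the data are integer multiples of $1/N$, so are the weights. Nothing in the construction keeps the weights non-negative, so it is not a test of stochastic separability. For such a test, see \citet{KPA}.

\appendix
\section{Omitted Proofs}

\subsection{Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
Linear orders are choice functions, so (3) implies (2). The sum $\sum_{x\in A}p_\pi(x,y|A,B)$ is the total weight of the pairs with $c_2(B)=y$, which does not involve $A$. The same holds with the agents exchanged. Thus $p_\pi$ satisfies marginality for any real weights $\pi$, and (2) implies (1). Example~\ref{ex:pr} proves the last claim. It remains to show that (1) implies (3).

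List the menu pairs so that $|A|+|B|$ never increases. We go down the list, starting with $\nu=0$. Suppose that $p_\nu$ agrees with $p$ at every pair before $(A,B)$. The error $r=p-p_\nu$ then satisfies marginality and vanishes at those pairs.

For each $x\in A$, let $\succ_x$ be an order which ranks $X\setminus A$ first, in the same way for every $x$, then $x$, and then the rest of $A$. Define $\succ'_y$ for $y\in B$ likewise. For each $(x,y)\in A\times B$,
\[
\text{add}\quad r(x,y|A,B)\quad\text{to}\quad\nu(\succ_x,\succ'_y).
\]
Since $(\succ_x,\succ'_y)$ chooses $(x,y)$ from $(A,B)$, the new weights reproduce $p$ at $(A,B)$.

Now let $(S,T)$ be an earlier pair. Then $S\not\subseteq A$ or $T\not\subseteq B$, and by symmetry we may assume the former. In particular $A\neq X$, so $(X,B)$ is also an earlier pair, and marginality gives
\[
\sum_{x\in A}r(x,y|A,B)=\sum_{x\in X}r(x,y|X,B)=0\qquad\text{for each }y\in B.
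\]
Because $S$ meets $X\setminus A$, all the orders $\succ_x$ choose the same element from $S$. So for each fixed $y$, the pairs $(\succ_x,\succ'_y)$ all make the same choice from $(S,T)$, and the weights added to them sum to zero. The table at $(S,T)$ is therefore unchanged, which completes the inductive step. At the end of the list $p_\nu=p$, and summing any one table shows that the weights sum to one.
\end{proof}

\subsection{Proposition \ref{prop:many}}

\begin{proof}
As before, the array generated by any real weights satisfies marginality. For the converse, list each $\mathcal{X}_i$ by non-increasing size, list the menu profiles lexicographically, and start with $\nu=0$. At the profile $A$, let $r=p-p_\nu$ be the current error, which vanishes at all earlier profiles. Define the orders $\succ^i_{x_i}$ from $A_i$ as above, and add $r(x|A)$ to $\nu(\succ^1_{x_1},\dots,\succ^n_{x_n})$ for each $x\in\prod_iA_i$. This fits the data at $A$.

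Let $S$ be an earlier profile, and let $i$ be the first coordinate in which it differs from $A$. Then $S_i\not\subseteq A_i$, so all the orders $\succ^i_{x_i}$ choose the same element from $S_i$. The profile $(S_i,A_{-i})$ also precedes $A$, so marginality gives $\sum_{x_i\in A_i}r(x_i,x_{-i}|A)=0$ for each $x_{-i}$. Hence the added weights cancel at $S$, and we conclude as before.
\end{proof}

\subsection{Theorem \ref{thm:unique}}

We use the theorem of \citet{Falmagne} without normalizing the total mass. To keep the paper self-contained we include a proof. The construction is Falmagne's, read as a flow as in \citet{Fiorini}, and Theorem~\ref{thm:main} supplies the conservation of flow.

Write $L(z,\succ)$ for the set consisting of $z$ and everything ranked below it. For $z\in C$, we have
\begin{equation}\label{eq:contour}
M(C,\succ)=z\iff L(z,\succ)\supseteq C.
\end{equation}

\begin{lemma}[Falmagne]\label{lem:falmagne}
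Let $Z$ be finite and nonempty, let $m(z,C)\geq0$ for $z\in C\subseteq Z$, and put $\rho(z,C)=\sum_{C'\supseteq C}m(z,C')$. If $\sum_{z\in C}\rho(z,C)$ is the same for every menu $C$, then $\rho$ is generated by non-negative weights on $\call(Z)$.
\end{lemma}

\begin{proof}
If the common sum is zero, then $\rho=0$ and zero weights will do. Otherwise rescale it to one. Theorem~\ref{thm:main}, with a second agent who has a single alternative, gives a signed measure $\lambda$ generating $\rho$. By \eqref{eq:contour} and downward induction on $C$, the number $m(z,C)$ is the $\lambda$-weight of the orders with $L(z,\succ)=C$. Put $w(C)=\sum_{z\in C}m(z,C)$. Then $w(Z)=1$, and for every menu $C\neq Z$,
\begin{equation}\label{eq:flow}
w(C)=\sum_{z\in Z\setminus C}m(z,C\cup\{z\}),
\end{equation}
since both sides are the $\lambda$-weight of the orders which rank all of $Z\setminus C$ above all of $C$.

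Draw an order from the top down: when $C$ is the set still unranked, rank $z\in C$ next with probability $m(z,C)/w(C)$, or arbitrarily if $w(C)=0$. By \eqref{eq:flow} and downward induction, $C$ is reached with probability $w(C)$, and $L(z,\succ)=C$ with probability $m(z,C)$. By \eqref{eq:contour}, this random order generates $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose $p=p_\nu$ for a probability distribution $\nu$. By \eqref{eq:contour}, the probabilities of the events $\{L(x,\succ)=A,\ L(y,\succ')=B\}$ solve \eqref{eq:bm}. They are therefore the entries of $q$, and non-negativity holds.

Conversely, assume non-negativity. By symmetry, suppose that $p_1$ has the unique representation $\mu$. For $y\in B\in\mathcal{Y}$, put $\rho_{y,B}(x,A)=\sum_{A'\supseteq A}q(x,y|A',B)$, so that
\[
p(x,y|A,B)=\sum_{B'\supseteq B}\rho_{y,B'}(x,A).
\]
Sum this over $x\in A$. Marginality and downward induction on $B$ show that $\sum_{x\in A}\rho_{y,B}(x,A)$ does not depend on $A$. By Lemma~\ref{lem:falmagne}, $\rho_{y,B}$ is generated by weights $\mu_{y,B}\geq0$ on $\call(X)$. Setting $\sigma_\succ(y,B)=\sum_{B'\supseteq B}\mu_{y,B'}(\succ)$, we obtain
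\begin{equation}\label{eq:conditional}
p(x,y|A,B)=\sum_{\succ\in\call(X)}\sigma_\succ(y,B)\,\mathbf{1}\{M(A,\succ)=x\}.
\end{equation}

Now fix $B$ and sum \eqref{eq:conditional} over $y\in B$. The non-negative weights $\sum_{y\in B}\sigma_\succ(y,B)$ generate $p_1$, so they form a random utility representation of it. By uniqueness, $\sum_{y\in B}\sigma_\succ(y,B)=\mu(\succ)$, which does not depend on $B$. Lemma~\ref{lem:falmagne} thus applies to each $\sigma_\succ$, with $m(y,B)=\mu_{y,B}(\succ)$. It gives weights $\nu(\succ,\cdot)\geq0$ on $\call(Y)$ which generate $\sigma_\succ$. Substituting into \eqref{eq:conditional} yields $p=p_\nu$, and summing any one table shows that $\nu$ is a probability distribution.
\end{proof}

\end{document}
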